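# Spanning tree winding and the free field, without SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Laslier and Ray proved that the winding of a wired uniform spanning tree converges to the Gaussian free field, on planar graphs satisfying an invariance principle and a crossing estimate. We give a short proof under the same hypotheses, including convergence of moments and the asymptotics of the mean. It uses neither SLE nor imaginary geometry, and it does not need the tree to have a scaling limit. The cumulants of the winding are written exactly as traces of operators solving a jump problem for discrete harmonic functions, and Harnack's inequality lets us pass to the limit in these traces.

## 1. Introduction

### 1.1 Main result

Temperley's bijection turns a dimer configuration into a spanning tree, and its height function into the winding of the branches [KPW]. Berestycki, Laslier and Ray [BLR] showed that this winding has **Gaussian free field** fluctuations on a very large class of graphs. They first take the scaling limit of the tree and then appeal to imaginary geometry. Here we prove their theorem directly.

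Let $G^\delta$ be planar, weighted, possibly directed graphs satisfying the assumptions of [BLR], recalled in Section 2.1. Let $D$ be a bounded simply connected domain with locally connected boundary. A conformal map from the disc parametrises $\partial D$ as a closed curve, which we run anticlockwise from a marked point $x$. Boundary points always mean points of this parametrised curve.

Let $V$ be the set of vertices in $D$. We stop each edge leaving a vertex of $V$ when it first meets $\partial D$, and glue the resulting endpoints into a root. The **wired uniform spanning tree** selects one outgoing edge at each $v\in V$, without creating a cycle, with probability proportional to the product of the weights. Write $\gamma_v$ for the branch from $v$ to the root and $y_v\in\partial D$ for its endpoint.

Let $W(\gamma,z)$ be the total increase of $\arg(\cdot-z)$ along a curve $\gamma$. Fix a determination $A(z,y)$ of $\arg(z-y)$ which is continuous as $z$ moves in $D$ and $y$ runs once along $\partial D$ from $x$. The **winding field** is
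$$h^\delta(v)=A(v,y_v)-W(\gamma_v,v).\tag{1.1}$$
If $\partial D$ is smooth, this is, up to a constant, the total turning of the path going from $x$ to $y_v$ along the boundary and then to $v$ along the branch (Hopf's Umlaufsatz). For rough boundaries, (1.1) is the meaning given to this turning in [BLR].

Two deterministic functions describe the mean. The first is
$$u_D(z)=\int_{\partial D}A(z,y)\,\mathrm{Harm}_D(z,dy).$$
The second, $m^\delta(v)$, is the expectation of $-W(\gamma_v,v)$ for the wired tree of the disc $B(0,\lfloor|v|\rfloor+2)$. It does not depend on $D$.

Functions on $V$ are extended to $D$ as constants on Voronoi cells. The spaces $H^{-\eta}(D)$ are defined through the Dirichlet eigenfunctions. We write $h^0_{\rm GFF}$ for the free field whose covariance is the Dirichlet Green function $G_D(z,w)\sim-\log|z-w|$.

**Theorem 1.1.** *The following hold as $\delta\to0$.*

*(a) For every $\eta>0$,*
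$$h^\delta-\mathbb Eh^\delta\longrightarrow\sqrt2\,h^0_{\rm GFF}$$
*in law in $H^{-\eta}(D)$. The expectation of every continuous functional of polynomial growth on this space converges too.*

*(b) The function $v\mapsto\mathbb Eh^\delta(v)-m^\delta(v)-u_D(v)$ tends to $0$ locally uniformly and in $H^{-1}(D)$.*

### 1.2 Discussion of the result

**Comparison with the original statement.** Part (a) is Theorem 1.2 of [BLR], with $H^{-\eta}$ in place of $H^{-1-\eta}$. Together, (a) and (b) give its detailed form, their Theorem 5.1: $h^\delta-m^\delta$ converges with all moments to $\sqrt2\,h^0_{\rm GFF}+u_D$. With their choice of additive constant, $u_D$ is their $u_{(D,x)}+\pi/2$. They define $m^\delta$ with the whole-plane tree and note that a large disc may be used instead; we use a disc.

This uncentred convergence always holds against compactly supported test functions. It holds in $H^{-1-\eta}$ exactly when the discretisation of $u_D$ converges to $u_D$ in that space, for example when $u_D$ is bounded. Some such condition is necessary: if $D$ has a sequence of small rooms reached through sufficiently long spirals, then $u_D$ lies in no Sobolev space.

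We do not reprove the separate results of [BLR] involving the continuum tree (their Theorems 3.1 and 6.1).

**Relation to earlier work.** To our knowledge, the proof in [BLR] is the only previous one in this generality. It rests on the convergence of loop-erased walk to $\mathrm{SLE}_2$ [LSW, YY] and on the coupling of SLE with the free field [D1, MS]. It also constructs a continuum winding field and a multiscale coupling with whole-plane trees. None of these is used here. Our inputs are Wilson's algorithm, Hardy's inequality, and textbook facts about conformal maps and harmonic functions.

We return instead to Kenyon's method on the square lattice [K2, K3], where determinants and a Cauchy-type identity lead to Wick's formula. That method needs asymptotics for discrete derivatives of the Green function, which our hypotheses do not provide. Chelkak, Laslier and Russkikh [CLR] extended it to t-embeddings, under assumptions on the embedding and on the inverse Kasteleyn matrix. Like them, we treat increments first. Our main point is that if one sums along paths *before* taking the limit, no discrete derivative has to converge.

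Several other ideas are borrowed. Reducing dimer determinants to operators on circles goes back to Dubédat [D2]. Twisted Laplacian determinants are used for height changes in [DG] and for windings of branches in [BLLP]. Lemma 4.1 is a form of the local statistics formulae of [BP, K1], proved by expanding a determinant as in [For]. The involution in Lemma 5.1 is in the spirit of [Fom]. The first-entrance tree is that of Aldous and Broder [Al, Br], and the Harnack argument appears in [YY, BLR]. Finally, combining pointwise convergence with a logarithmic bound is the scheme of [BLR].

### 1.3 Overview of the proof

**Step 1.** We bound the $k$-point function of the centred winding. Erasing loops backwards puts the loop-erased walks of all scales inside one tree, which makes this estimate short.

**Step 2.** To an increment $h^\delta(b)-h^\delta(a)$ we attach an operator $S$. It sends $\phi$ to the harmonic function which jumps by $\phi-\phi(a)$ across $[a,b]$. Joint cumulants of increments are sums of traces of products of such operators.

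**Step 3.** These operators converge to Cauchy integrals, and their traces converge too. In the limit only the second cumulant survives.

**Step 4.** The bound of Step 1 fixes the boundary values and lets us integrate against test functions. The mean is obtained from the first cumulant.

### 1.4 Organisation of the paper

Section 2 contains preliminaries, and Sections 3 to 6 carry out the four steps. The letters $C$ and $\alpha$ denote positive constants, independent of $\delta$, which may change from line to line. We take $\delta$ small and often omit it. We write $\bar h=h-\mathbb Eh$ and $d(z)=\operatorname{dist}(z,\partial D)$.

## 2. Background

### 2.1 Assumptions on the graph

The graphs $G^\delta$ are infinite and embedded in the plane. An oriented edge $e$ goes from $e^-$ to $e^+$, its reversal is $\bar e$, and $\nabla\phi(e)=\phi(e^+)-\phi(e^-)$. The random walk $X$ takes $e$ with probability $p(e)\ge0$ proportional to its weight. We view it as a continuous curve running along the edges. We assume the following.

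1. **Bounded density.** A square of side $\delta$ contains at most $C$ vertices.
2. **Good embedding.** Edges are piecewise smooth, do not cross, and have uniformly bounded winding. The origin is a vertex.
3. **Irreducibility.** The walk is irreducible.
4. **Invariance principle.** The walk from $0$ converges in law to Brownian motion, up to a time change.
5. **Uniform crossing.** In any horizontal or vertical $3s\times s$ rectangle with $s\ge C\delta$, take the discs of radius $s/4$ centred in the two end squares. From any vertex of either disc, the walk reaches the other before leaving the rectangle with probability at least $\alpha$.

Bounded winding means that $|W(\sigma,z)|\le C$ for all subarcs $\sigma$ of edges and all $z\notin\sigma$. A bound on the turning of subarcs implies this: take logarithms, and note that a simple arc crossing a strip turns by at most $2\pi$. We use this hypothesis only at the very end of Section 6.2.

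### 2.2 Russo–Seymour–Welsh type estimates

By chaining rectangles, the walk follows any given tube of width at least $C\delta$ with a probability bounded below in terms of its shape. In particular, every annulus with radii $s\geq C\delta$ and $2s$ contains a cycle surrounding its centre. We may therefore fix $\rho=C_0\delta$ such that edges and faces have diameter at most $\rho/100$ and chaining is available at all scales above $\rho/100$.

**Lemma 2.1.** *Let $\rho\le s\le r/2$ and $z\in\mathbb C$.*

*(a) The probability that a walk crosses the annulus $\{s<|\cdot-z|<r\}$, in either direction, before tracing in it a cycle around $z$ is at most $C(s/r)^\alpha$.*

*(b) If $\phi\ge0$ is discrete harmonic in $B(z,2s)$, then $\max\phi\le C\min\phi$ on $B(z,s)$. If $\phi$ is discrete harmonic in $B(z,r)$ and $|\phi|\le1$, its oscillation on $B(z,s)$ is at most $C(s/r)^\alpha$.*

*(c) As $\delta\to0$, a locally bounded sequence of discrete harmonic functions on an open set has a locally uniformly convergent subsequence, and the limit is harmonic.*

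*Proof.* (a) Each dyadic annulus gives a fresh chance to trace a cycle.

(b) Let $v$ maximise $\phi$ on $B(z,s)$. By optional stopping, there is a path from $v$ out of $B(z,2s)$ on which $\phi\ge\phi(v)$. From any vertex of $B(z,s)$, the walk has probability at least $\alpha$ of surrounding $B(z,s)$ before leaving $B(z,2s)$, and then it hits this path. This gives the first claim. The second follows by iteration.

(c) Compactness follows from (b). Run the walk from $0$ until it enters $B(z,\epsilon)$, and then until it leaves $B(z,r)$. A discrete harmonic function has the same expectation at these two times. Letting $\delta\to0$ and then $\epsilon\to0$ gives the mean value property for the limit. ∎

By (a), a walk started near $\partial D$ is likely to hit $\partial D$ before moving far. This remains true after mapping $D$ conformally to the disc, since connected sets of small diameter have small images. Recall also that a bounded harmonic function is determined by its boundary values off a finite set. With (c), these facts show that the law of $y_v$ converges to harmonic measure, locally uniformly in $v$.

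Our second estimate counts turns. Fix $z$, a unit vector $\nu$ and $s\ge\rho$. A **passage** of a curve is a time interval during which it goes from the ray $R=\{z+t\nu:t\ge s\}$ to the half-plane $\{\langle\cdot-z,\nu\rangle\le0\}$. If a curve $\gamma$ avoids $B(z,s)$ and has at most $Z$ disjoint passages, then
$$|W(\gamma,z)|\le2\pi(Z+2).\tag{2.1}$$

**Lemma 2.2.** *Let $\Lambda$ be closed, connected and unbounded, with $\operatorname{dist}(z,\Lambda)\le Ls$ for some $L\ge1$. From any starting point, the number $Z$ of disjoint passages of the walk before it hits $\Lambda$ satisfies $\|Z\|_q\le C_{q,L}$ for all $q<\infty$. The same holds for Brownian motion, with any $s>0$.*

*Proof.* From $z+t\nu\in R$, with probability bounded below, the walk follows $R$ to distance $2Lt$ and then closes a cycle around $z$ near that radius, making at most two passages. This cycle meets $\Lambda$. By the strong Markov property, $Z$ has a geometric tail. ∎

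### 2.3 Backward loop erasure

Wilson's algorithm [Wi] builds the tree from the root. At each stage it runs an independent walk from any chosen vertex until it hits the current tree, and adds its chronological loop erasure.

The edges by which a walk from $v$ first enters each vertex form a tree. Stop the walk on $\partial D$ and trace these edges back from its last edge to $v$. The result is the **backward loop erasure**. Its vertices appear in the order of their first visits. Like the chronological erasure, it makes no more passages than the walk.

The two erasures have the same law [L, Lemma 7.2.1], even without reversibility. Indeed, let $P$ be the transition matrix restricted to $V$. Decompose the walk at its last, respectively first, visits to the vertices of a simple path $\gamma$. Either probability of obtaining $\gamma$ is then $\prod_{e\in\gamma}p(e)$ times a product of diagonal Green functions. By Cramer's rule, both products telescope to $\det(I-P)_{V\setminus\gamma}/\det(I-P)$.

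### 2.4 Winding and cuts

A **cut** from $z\in D$ is a simple polygonal arc $\ell$ in $D$ from $z$ to a boundary point, called its foot. Let $\theta_\ell$ be the determination of $\arg(z-\cdot)$ on $D\setminus\ell$ which agrees with $A(z,\cdot)$ on the boundary between $x$ and the foot. It is bounded, and it equals $A(z,\cdot)-2\pi$ beyond the foot. Vertices on $\ell$ are regarded as lying on its left.

For $z$ in a face, define
$$2\pi c_\ell(e)=W(e,z)+\theta_\ell(e^-)-\theta_\ell(e^+),$$
where $\theta_\ell(e^+)$ is read as $A(z,y)$ if $e$ ends at $y\in\partial D$. Thus $c_\ell(e)$ is the signed number of crossings of $\ell$ from right to left, minus $1$ if $e$ ends on $\partial D$ beyond the foot.

We extend functions of edges additively to paths. Mapping $D$ to the disc and placing the root outside makes the wired graph a plane graph, in which $c_\ell$ of a closed path is its index around $z$.

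Summing along a branch gives
$$h(v,z):=A(z,y_v)-W(\gamma_v,z)=\theta_\ell(v)-2\pi c_\ell(\gamma_v).\tag{2.2}$$
Measure the angle $t\in(0,2\pi)$ from the initial direction of $\gamma_v$. Then $h(v,v+\epsilon e^{it})-h(v)\to t-\pi$ as $\epsilon\to0$. Hence
$$h(v)=\lim_{\epsilon\to0}\frac1{2\pi}\int_0^{2\pi}h(v,v+\epsilon e^{it})\,dt.\tag{2.3}$$
It also follows that if $\ell$ starts in a face incident to $v$, then $h(v)+2\pi c_\ell(\gamma_v)$ lies in a deterministic interval of length $2\pi$.

**Lemma 2.3.** *If $d(v)\le2\rho$, then $|\bar h(v)|\le C$.*

*Proof.* Take a cut $\ell$ of length at most $3\rho$ from a face incident to $v$. Decompose the difference of two possible branches from $v$ into simple cycles. Each has index $0$ or $\pm1$, and a cycle of nonzero index meets $\ell$ or the root. By bounded density, there are boundedly many of these. ∎

Finally, let $g:D\to\mathbb H$ be conformal with $g(x)=\infty$. Then
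$$u_D=-\arg g'+\text{constant}.\tag{2.4}$$
To see this, write $A(z,y)=\arg\frac{z-y}{g(z)-g(y)}+\arg(g(z)-g(y))$. The first term extends to a bounded harmonic function of $y\in D$, equal to $-\arg g'(z)$ at $y=z$. The second has harmonic average $\pi/2$.

## 3. Discrete estimates on the winding

This section bounds the $k$-point function of $\bar h$, with constants that do not depend on $D$. Let $X$ be a walk from $v$. We take $\gamma_v$ to be its backward erasure when stopped on $\partial D$, and complete the tree by Wilson's algorithm. Let $\gamma^s$ be the backward erasure of the same walk stopped on $\partial B(v,s)$.

### 3.1 Winding at one scale

**Lemma 3.1.** *If $s\ge\rho$ and $2s\le d(v)\le4s$, then for all $q<\infty$,*
$$\|W(\gamma_v,v)-W(\gamma^s,v)\|_q\le C_q,\qquad\|A(v,y_v)-u_D(v)\|_q\le C_q.$$

*Proof.* Let $R$ be the radial ray issued from the endpoint of $\gamma^s$, and let $Z$ count the subsequent passages of $X$ before it leaves $D$. By Lemma 2.2, $\|Z\|_q\le C_q$.

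Both $\gamma^s$ and $\gamma_v$ are traced in the first-entrance tree, so they agree up to some point and are disjoint afterwards. The lifts of $\gamma^s\cup R$ divide the universal cover of $\mathbb C\setminus\{v\}$ into strips. Once it has left $\gamma^s$, the lift of $\gamma_v$ can change strip only through a lift of $R$. It ends outside $B(v,s)$, where the strips are sectors of angle $2\pi$. So if the two windings differ by more than $2\pi n$, then $\gamma_v$ visits at least $n-2$ lifts of $R$, with a passage between any two. The difference is therefore at most $C(1+Z)$.

For the second bound, let $\ell$ be a shortest segment from $v$ to $\partial D$. The values of $\theta_\ell$ on $B(v,d(v))$ lie within $2\pi$ of some number $\theta_0$. Applying (2.1) to the walk after its last visit to $\ell\cup\overline{B(v,s)}$ gives $|A(v,y_v)-\theta_0|\le C(1+Z)$. The same argument for Brownian motion gives
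$$|u_D(v)-\theta_0|\le C,\tag{3.1}$$
and this holds for every point $v\in D$. ∎

### 3.2 Decoupling

Let $\mathcal F_s$ be generated by $X$ until it hits $\partial D$ or reaches a vertex outside $B(v,s)$.

**Lemma 3.2.** *Let $F$, with $|F|\le1$, be a function of $k$ branches started at distance at least $r$ from $v$. For $\rho\le s\le r$,*
$$\|\mathbb E[F\mid\mathcal F_s]-\mathbb EF\|_1\le C_k(s/r)^\alpha.$$

*Proof.* We may assume $r/s$ is large. Let $s,s',s'',r$ be in geometric progression. Call an event *likely* if it fails with probability at most $C_k(s/r)^\alpha$.

Let $\tau$ be the first time the walk is at a vertex outside $B(v,s')$. Let $\gamma'$ be the final part of $\gamma_v$, starting one step after its last vertex in that ball. It is empty if the walk is killed first. First entrances outside the ball occur from time $\tau$ on, so $\gamma'$ is a function of $(X_{\tau+n})_{n\ge0}$.

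By Lemma 2.1(a), it is likely that before reaching $\partial B(v,s'')$ the walk either is killed or traces a cycle around $B(v,2s')$. In both cases
$$\gamma_v\setminus\gamma'\subset B(v,s'').$$
Indeed, in the second case $\gamma'$ meets the cycle, and all earlier vertices of $\gamma_v$ were visited before the cycle was completed.

On this event, the connected unbounded set $\gamma'\cup D^c$ meets $B(v,s'')$. It is then likely that the $k$ walks generating the other branches all hit this set before they hit $B(v,s'')$. So it is likely that $F=F'$, where $F'$ is computed by running Wilson's algorithm from $\gamma'$ instead of $\gamma_v$.

Now $\mathbb E[F'\mid\mathcal F_s]$ is a function of the current position of the walk. This function is bounded by $1$, harmonic in $B(v,s')\cap D$, and constant on $\partial D$. Its oscillation on $B(v,2s)$ is at most $C(s/r)^\alpha$: use Lemma 2.1(b) if $d(v)\ge\sqrt{ss'}$, and Lemma 2.1(a) otherwise. ∎

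**Proposition 3.3.** *Put $d_v=\max(d(v),\rho)$. We can write $\bar h(v)=\sum_{n\ge0}h_n(v)$, a finite sum of centred functions of $\gamma_v$, so that for $F$ as in Lemma 3.2,*
$$\|h_n(v)\|_q\le C_q,\qquad|\mathbb E[h_n(v)F]|\le C_k(2^{-n}d_v/r)^\alpha.\tag{3.2}$$
*For any $v_1,\dots,v_k\in V$, $k\geq 2$, with $r=\max(\rho,\min_{i\ne j}|v_i-v_j|)$ and $\alpha=\alpha(k)$, we have*
$$\Big|\mathbb E\prod_i\bar h(v_i)\Big|\le C_k\prod_i\log\big(1+(d_{v_i}/r)^\alpha\big).\tag{3.3}$$

*Proof.* Let $s_n=2^{-n}d_v$ and $\xi_0=h(v)$. For $n\ge1$, let $\xi_n=-W(\gamma^{s_n},v)$ if $s_n\ge\rho$, and $\xi_n=0$ otherwise. Let $\Delta_n$ be $\xi_n-\xi_{n+1}$ minus its mean, and set $h_n(v)=\mathbb E[\Delta_n\mid\gamma_v]$. Then $\|\Delta_n\|_q\le C_q$. This follows from Lemma 2.3 for the last scale and from Lemma 3.1 for the others, applied in $D$ or in $B(v,s_n)$.

For the second bound in (3.2), we may assume $s_n\le r$. Put $s=\sqrt{s_nr}$. Given $\gamma_v$, the variable $F$ is independent of $X$, so $\mathbb E[h_n(v)F]=\mathbb E[\Delta_nF]$. For $n\ge1$, $\Delta_n$ is $\mathcal F_s$-measurable. So is $\Delta_0$ on the event that the walk is killed before reaching a vertex outside $B(v,s)$, and this event fails with probability at most $C(s_0/s)^\alpha$. Lemma 3.2 and Cauchy–Schwarz give (3.2).

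By duality, (3.2) bounds the $L^1$ norm of the conditional expectation of $h_{n_i}(v_i)$ given the other $k-1$ branches. This conditional expectation is bounded in $L^4$, so its $L^2$ norm obeys the same bound with a smaller $\alpha$. Hence, for each $i$,
$$\Big|\mathbb E\prod_jh_{n_j}(v_j)\Big|\le C\min(1,2^{-n_i}d_{v_i}/r)^\alpha.$$
(If $r=\rho$, the minimum is $1$ for every nonzero term and Hölder's inequality suffices.) Take the geometric mean over $i$ and sum over $n_1,\dots,n_k$. ∎

## 4. An exact formula for the cumulants

### 4.1 Elementary moves

Functions on $V$ are set to $0$ at the root. For a function $c$ of oriented edges, let $\Theta_c(v)=\mathbb E_v[c(X)]$, the walk being stopped at the root. Equivalently,
$$(I-P)\Theta_c(v)=\sum_{e^-=v}p(e)c(e).$$

A **move** is a pair $(e,c)$, where $e$ is an oriented edge not incident to the root and $c$ is one of the following:

- $c_\ell$, for a cut $\ell$ from a face bordering $e$;
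- $\pm\mathbf 1_e$, where $\mathbf 1_e$ is the indicator of the oriented edge $e$.

Its **increment** is the random variable $Y=c(\gamma_{e^+})-c(\gamma_{e^-})$.

**Lemma 4.1.** *Let $(e_j,c_j)_{j\le k}$ be moves on distinct unoriented edges, such that $c_j(e_i)=c_j(\bar e_i)=0$ for $i\ne j$. Then*
$$\mathbb E\prod_jY_j=\det\big(\nabla\Theta_{c_j}(e_i)\big)_{i,j\le k}.$$

*Proof.* Given real numbers $\epsilon_j$, attach to each oriented edge the linear form
$$\lambda_e(\phi)=-\nabla\phi(e)+\sum_j\epsilon_jc_j(e)\nabla\phi(e_j).$$
Let $L$ be the $V\times V$ matrix whose row $v$ is $\sum_{e^-=v}p(e)\lambda_e$. It is a perturbation of $I-P$ of rank at most $k$, and
$$\det L=\det(I-P)\,\det\big(\delta_{ij}+\epsilon_j\nabla\Theta_{c_j}(e_i)\big).\tag{4.1}$$
On the other hand, expanding by rows gives $\det L=\sum_tp(t)\det L_t$. Here $t$ ranges over all choices of one outgoing edge $t(v)$ per vertex, $p(t)=\prod_vp(t(v))$, and $L_t$ has rows $\lambda_{t(v)}$.

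*Suppose $t$ contains a cycle.* Let $\Omega$ be this cycle together with its inside (a single edge if the cycle has length two). The edges of $t$ issued from vertices of $\Omega$ stay in $\Omega$. If $e_j\not\subset\Omega$, then $c_j$ vanishes on closed paths in $\Omega$, so $c_j=\nabla\vartheta_j$ there for some function $\vartheta_j$. Put
$$\tilde\phi=\phi-\sum_{e_j\not\subset\Omega}\epsilon_j\nabla\phi(e_j)\,\vartheta_j.$$
Since $c_j(e_i)=0$ for $i\neq j$, every $e\subset\Omega$ satisfies
$$\lambda_e(\phi)=-\nabla\tilde\phi(e)+\sum_{e_j\subset\Omega}\epsilon_jc_j(e)\nabla\tilde\phi(e_j).$$
So the rows indexed by the $n$ vertices of $\Omega$ depend only on $\tilde\phi|_\Omega$ modulo constants, which lies in a space of dimension $n-1$. Hence $\det L_t=0$.

*Suppose $t$ is a tree.* Apply (4.1) to the deterministic walk which follows $t$. This gives
$$\det L_t=\det(\delta_{ij}+\epsilon_jM_{ij}),\qquad M_{ij}=c_j(\gamma_{e_i^+})-c_j(\gamma_{e_i^-}).$$
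We claim that only the identity permutation contributes. If $e_i$ or $\bar e_i$ belongs to $t$, row $i$ of $M$ vanishes off the diagonal. If neither does and $c_i=\pm\mathbf 1_{e_i}$, column $i$ vanishes.

For each remaining index, $e_i$ closes a simple cycle $\mathcal C_i$ with the tree. For two such indices $i\ne j$, the entry $M_{ij}$ is the index of $\mathcal C_i$ around a face bordering $e_j$. If it is nonzero, then $e_j$ lies inside $\mathcal C_i$. As $t$ has no cycle, the inside of $\mathcal C_j$ is then strictly contained in that of $\mathcal C_i$. Strict inclusions cannot form a loop, which proves the claim. Thus $\det L_t=\prod_j(1+\epsilon_jY_j)$.

Taking $\epsilon=0$ shows that the total weight of trees is $\det(I-P)$. It remains to compare the coefficients of $\epsilon_1\cdots\epsilon_k$. ∎

### 4.2 Jump operators

For a disc $U$, let $nU$ be the concentric disc with $n$ times the radius. Call $U$ **admissible** if $\overline{5U}\subset D$. Fix distinct points $a,b\in U$, and a cut from $a$ which runs straight through $b$ until it leaves $5U$, and does not return.

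Take vertices converging to $a$ and $b$; in discrete formulae we denote them by $a$ and $b$ too. Let $z_a,z_b$ be generic points in faces incident to them. Perturb the cut slightly inside $U$ to obtain a cut $\ell$ beginning with the segment $[z_a,z_b]$. Let $\ell'$ be its part from $z_b$ on. Define
$$N=c_{\ell'}(\gamma_b)-c_\ell(\gamma_a).$$
By (2.2), $h(b,z_b)-h(a,z_a)$ equals $-2\pi N$ plus a deterministic number. The associated **jump operator** is $S=T_{a,\ell}-T_{b,\ell'}$, where
$$T_{a,\ell}\,\phi(v)=\mathbb E_v\sum_{e\in X}c_\ell(e)\big(\phi(e^+)-\phi(a)\big).\tag{4.2}$$
The sum runs over the steps of the walk stopped at the root. Since $c_\ell=c_{\ell'}$ away from $[z_a,z_b]$, the function $S\phi$ depends only on $\phi|_U$.

**Proposition 4.2.** *Make this construction in admissible discs $U_1,\dots,U_k$, with the $\overline{5U_j}$ disjoint and each cut avoiding the other discs $\overline{5U_i}$. The joint cumulant of $N_1,\dots,N_k$ is*
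$$(-1)^{k-1}\sum_\sigma\operatorname{tr}\big(S_1S_{\sigma(1)}\cdots S_{\sigma^{k-1}(1)}\big),$$
*where $\sigma$ ranges over the $k$-cycles of $\{1,\dots,k\}$. In particular, $\mathbb EN=\operatorname{tr}S$.*

*Proof.* We pass from $(a,\ell)$ to $(b,\ell')$ by following the faces met by $[z_a,z_b]$. At each stage we have a vertex $v$ and a cut from a face incident to $v$, with crossing function $c$. We use two kinds of steps.

The first moves $v$ along an edge $e$ of the current face. This changes $c(\gamma_v)$ by the increment of the move $(e,c)$, and it changes $T\phi$ by $-\nabla\phi(e)\Theta_c$.

The second shortens the cut past an edge $e$ with $e^-=v$, which adds $\pm(\mathbf 1_e-\mathbf 1_{\bar e})$ to $c$. Put $c^*=\mp\mathbf 1_e$. Since $\bar e\notin\gamma_v$ and $e\notin\gamma_{e^+}$, this changes $c(\gamma_v)$ by the increment of $(e,c^*)$. Since $\bar e$ ends at $v$, it changes $T\phi$ by $-\nabla\phi(e)\Theta_{c^*}$.

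Thus $N=\sum Y$ and $S\phi=\sum\nabla\phi(e)\Theta_c$, both sums being over the same moves. Moves from different discs satisfy the hypothesis of Lemma 4.1. Expanding the determinant and summing over moves gives
$$\mathbb E\prod_jN_j=\sum_{\sigma\in\mathfrak S_k}\ \prod_{\text{cycles }(j_1\dots j_n)\text{ of }\sigma}(-1)^{n-1}\operatorname{tr}(S_{j_1}\cdots S_{j_n}).$$
The same holds for every subfamily, and this is the relation between moments and cumulants. ∎

## 5. Convergence of the cumulants

### 5.1 A local bound

The walk may wind around $a$ many times, with a bias that the invariance principle does not control. So it is not obvious that (4.2) is bounded. We prove this by expressing it through the tree. In this section constants may depend on $D$, the discs and the limiting cuts.

**Lemma 5.1.** *Let $\phi$ be discrete harmonic in $2U$, with $|\phi|\le1$ at the vertices of $2U$ and their neighbours. Define $\Phi_a$ as in (4.2), but stop the walk after the first step touching $\partial(2U)$. Then $|\Phi_a(v)|\le C$ whenever $|v-a|\ge3\rho$. The same holds for the function $\Phi_b$ defined from $(b,\ell')$.*

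*Proof.* We use the wired tree of $2U$. Let $n_v=c_\ell(\gamma_v)$, and let $\psi_v$ be the value of $\phi$ at the end of $\gamma_v$. In both definitions the last edge is taken in full. Then $\mathbb E\psi_v=\phi(v)$. With $\bar n_a=n_a-\mathbb En_a$, we claim that
$$\Phi_a(v)=\mathbb E[\bar n_a\psi_v]+\mathbb E[n_v(\psi_v-\psi_a)].\tag{5.1}$$

*Proof of (5.1).* It suffices to check that the right side satisfies the one-step recursion defining $\Phi_a$. For an edge $e$ leaving $v$, put $\psi'=\psi_{e^+}$ and $n'=c_\ell(e)+n_{e^+}$. If $e$ leads to the root, read these as $\psi'=\phi(e^+)$ and $n'=c_\ell(e)$. The recursion says that $\sum_{e^-=v}p(e)\,\mathbb E[I]=0$, where
$$I=\bar n_a(\psi'-\psi_v)+n'(\psi'-\psi_a)-n_v(\psi_v-\psi_a).$$

If $v\in\gamma_{e^+}$, then $I=(n'-n_v)(\psi_v-\psi_a)$. The first factor is the index around $z_a$ of the cycle closed by $e$. If it is nonzero, then $\gamma_a$ meets this cycle and so passes through $v$. Hence $I=0$.

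On the remaining pairs (tree, $e$), exchanging $e$ with the tree edge leaving $v$ is a weight-preserving involution. It swaps $(n_v,\psi_v)$ with $(n',\psi')$. If $v\notin\gamma_a$, it fixes $n_a$ and $\psi_a$, so it reverses the sign of $I$. If $v\in\gamma_a$, then $I=(\bar n_a+n')(\psi'-\psi_v)$ and the first factor is invariant, so again the sign is reversed. This proves (5.1).

*The first term.* By Section 2.4, $2\pi\bar n_a+\bar h(a)$ is bounded, where $h$ is now the winding field of $2U$. So it suffices to bound $\sum_n|\mathbb E[h_n(a)\psi_v]|$. Write $s_n=2^{-n}d_a$. By (3.2), the scales $s_n\le|v-a|$ contribute at most $C$.

For a small scale $s_n>|v-a|$, choose a vertex $v'$ at distance about $\sqrt{s_n}$ from $a$. By Lemma 2.1(a), $\mathbb P(\psi_v\ne\psi_{v'})\le Cs_n^\alpha$. By (3.2), $|\mathbb E[h_n(a)\psi_{v'}]|\le Cs_n^\alpha$. So these scales also contribute at most $C$, as do the boundedly many scales of order one.

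*The second term.* Only the event that $\gamma_v$ avoids $\gamma_a$ matters. On this event, $\gamma_v$ is the loop erasure of a walk stopped on $\Lambda=\gamma_a\cup(2U)^c$. Let $Z$ count the passages of this walk around $z_a$, with $s=\rho$.

By bounded density, $\gamma_v$ consists of boundedly many arcs, each of which either avoids $B(z_a,\rho)$ or is a crosscut of $B(z_a,2\rho)$. The former satisfy (2.1). The latter wind by at most $2\pi$, because they avoid the curve going from $z_a$ to $a$ within a face and then along $\gamma_a$. Thus $|n_v|\le C(1+Z)$, and Lemma 2.2 concludes. ∎

### 5.2 Limit of the jump operator

We also write $\ell$ for the limiting cut. For $w\in[a,b]$, let
$$K_w(z)=\frac1{2\pi i}\log\frac{g(z)-g(w)}{\overline{g(z)}-g(w)}.$$
This is a complex harmonic function off the part of $\ell$ from $w$ on, and it drops by $1$ across that arc from right to left. We choose the branch whose boundary values are $0$ before the foot and $-1$ beyond it. With $\partial$ denoting the Wirtinger derivative, define for real harmonic $\phi$
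$$\mathsf S\phi=2\operatorname{Re}\int_a^bK_w\,\partial\phi(w)\,dw.$$

**Proposition 5.2.** *If $\phi^\delta$ is discrete harmonic in $3U$ and $\phi^\delta\to\phi$ locally uniformly there, then $S\phi^\delta\to\mathsf S\phi$ locally uniformly in $D\setminus\ell$. Moreover, $S\phi^\delta$ is uniformly bounded outside $B(a,3\rho)\cup B(b,3\rho)$.*

*Proof.* Write $\Phi=S\phi^\delta$. Let $M_1$ be the maximum of $|\Phi|$ within distance $\rho$ of $\partial U$, and $M_2$ its maximum outside $\frac32U$. Stopping the walk on $\partial(2U)$ and using Lemma 5.1 gives $M_1\le C+M_2$.

Now start outside $\frac32U$ and stop at the first vertex in $U$. Until then, the sum defining $\Phi$ is $\phi^\delta(b)-\phi^\delta(a)$ times $c_{\ell'}$ of the path. This has bounded expectation by (2.1) and Lemma 2.2. The walk is killed before reaching $U$ with probability at least $\alpha$, so $M_2\le C+(1-\alpha)M_1$. Hence $M_1$ and $M_2$ are bounded, and Lemma 5.1 gives the bound in the statement.

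The function $\Phi$ is harmonic away from $\ell\cup\partial D$. Let $J=\phi^\delta-\phi^\delta(a)$ near the open segment $(a,b)$, and $J=\phi^\delta(b)-\phi^\delta(a)$ near the rest of $\ell$. Near a point of $\ell\setminus\{a,b\}$, the crossing function is $\nabla\mathbf 1_{\rm left}$. As $J$ is harmonic,
$$(I-P)\Phi(v)=\sum_{e^-=v}p(e)\,\nabla\mathbf 1_{\rm left}(e)\,J(e^+)=-(I-P)(J\mathbf 1_{\rm left})(v).$$
Thus $\Phi+J\mathbf 1_{\rm left}$ is harmonic there.

By Lemma 2.1(c) and the remarks following it, subsequential limits of $\Phi$ exist. Each has the following properties, with $J$ now defined from $\phi$:

- it is bounded and harmonic in $D\setminus\ell$;
- adding $J\mathbf 1_{\rm left}$ makes it harmonic across $\ell\setminus\{a,b\}$;
- its boundary values are $0$ before the foot and $\phi(a)-\phi(b)$ beyond it.

Since $2\operatorname{Re}\int_a^z\partial\phi(w)\,dw=\phi(z)-\phi(a)$, the function $\mathsf S\phi$ has the same properties. The difference is bounded and harmonic in $D\setminus\{a,b\}$, and it vanishes on the boundary except possibly at two points. It is therefore zero. ∎

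### 5.3 Limit of the traces

Convergence of operators does not in general imply convergence of traces. Here it does, because Harnack's inequality turns the trace into the expectation of a bounded variable.

**Lemma 5.3.** *Let $Q^\delta$ be linear operators on functions on the vertices of $4U$, such that $Q^\delta\phi$ depends only on $\phi|_U$ and is discrete harmonic in $3U$. Let $L_w$ be complex harmonic functions on $4U$, depending continuously on $w\in[a,b]$. Suppose that, along any subsequence and for any $\phi^\delta\to\phi$ as in Proposition 5.2,*
$$Q^\delta\phi^\delta\to2\operatorname{Re}\int_a^bL_w\,\partial\phi(w)\,dw$$
*locally uniformly in $4U$. Then $\operatorname{tr}Q^\delta\to2\operatorname{Re}\int_a^b(\partial L_w)(w)\,dw$.*

*Proof.* Let $\tau$ be the first time the walk is at a vertex outside $3U$, and put $H(v,y)=\mathbb P_v(X_\tau=y)$. Fix a vertex $o\in U$. Let $\xi$ have law $H(o,\cdot)$, and let $M=H(\cdot,\xi)/H(o,\xi)$. By Harnack's inequality, $H(o,y)=0$ implies that $H(\cdot,y)$ vanishes on $U$. Since $HQ^\delta=Q^\delta$, we obtain
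$$\operatorname{tr}Q^\delta=\operatorname{tr}(Q^\delta H)=\mathbb E\big[(Q^\delta M)(\xi)\big].$$

By Harnack's inequality again, the harmonic function $M$ is bounded by a deterministic constant on each compact subset of $3U$. So every sequence of possible values of $(\xi,M)$ has a convergent subsequence. The hypothesis then shows that $(Q^\delta M)(\xi)$ is uniformly bounded. If $(\xi,M)\to(\xi_*,M_*)$ in law along a subsequence, it also shows that
$$\operatorname{tr}Q^\delta\to2\operatorname{Re}\int_a^b\mathbb E\big[L_w(\xi_*)\,\partial M_*(w)\big]\,dw.$$
For $z\in3U$ and vertices $v\to z$, convergence of harmonic measure gives
$$\mathbb E[L_w(\xi_*)M_*(z)]=\lim\mathbb E_v[L_w(X_\tau)]=L_w(z).$$
Differentiating at $z=w$ completes the proof. ∎

**Proposition 5.4.** *Take discs as in Proposition 4.2. Then $\mathbb E\prod_j(\bar h(b_j)-\bar h(a_j))$ converges to the value given by Wick's formula for the covariance $2G_D$.*

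*Proof.* By (2.2) and (2.3), it suffices to find the limits of the cumulants of order $k\geq2$ of the variables $-2\pi N_j$, for arbitrary choices of the points $z_{a_j},z_{b_j}$.

The range of each $S_j$ is harmonic in the other discs. By Proposition 5.2, Lemma 5.3 applies to $S_1\cdots S_k$ in $U_k$, with $L_w=\mathsf S_1\cdots\mathsf S_{k-1}K_w$. Here the $\mathsf S_j$ are extended complex-linearly.

To compute the limit, transport everything to $\mathbb H$ by $g$. Let $\Gamma_j$ be the image of $[a_j,b_j]$ together with its complex conjugate, both oriented from $a_j$ to $b_j$. Let $\iota(w)$ be the sign of $\operatorname{Im}w$. Set $\phi'(w)=(\partial\phi)(w)$ in the upper half-plane and $\phi'(w)=(\bar\partial\phi)(\bar w)$ in the lower one. With $K_{\bar w}=\overline{K_w}$, we have
$$\mathsf S_j\phi=\int_{\Gamma_j}K_w\,\phi'(w)\,dw,\qquad K_w'(\zeta)=\frac{\iota(\zeta)}{2\pi i(\zeta-w)}.$$
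By Proposition 4.2, the joint cumulant of the $N_j$ therefore tends to
$$\frac{(-1)^{k-1}}{(2\pi i)^k}\int_{\Gamma_1\times\dots\times\Gamma_k}\Big(\sum_\sigma\prod_j\frac1{w_j-w_{\sigma(j)}}\Big)\prod_j\iota(w_j)\,dw_j,$$
where $\sigma$ ranges over $k$-cycles.

For $k\ge3$ the sum vanishes. Indeed, inserting $k$ between $i$ and $\sigma(i)$ in a $(k-1)$-cycle $\sigma$ multiplies the product by
$$\frac1{w_i-w_k}-\frac1{w_{\sigma(i)}-w_k},$$
and these factors add up to zero over $i$.

For $k=2$, the limiting covariance of $2\pi N_1$ and $2\pi N_2$ is
$$-\int_{\Gamma_1\times\Gamma_2}\frac{\iota(w_1)\iota(w_2)}{(w_1-w_2)^2}\,dw_1\,dw_2.$$
This is the increment in both variables of $2\log|w_1-\bar w_2|-2\log|w_1-w_2|=2G_{\mathbb H}(w_1,w_2)$. ∎

## 6. Proof of the main result

### 6.1 Fluctuations

**Proposition 6.1.** *If vertices $v_1,\dots,v_k$ converge to distinct points $z_1,\dots,z_k\in D$, then*
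$$\mathbb E\prod_i\bar h(v_i)\longrightarrow\sum_{\text{pairings}}\ \prod_{\{i,j\}}2G_D(z_i,z_j).$$

*Proof.* Let $F^\delta$ be the difference between the two sides. By Proposition 5.4, its mixed increment in all $k$ variables, over disjoint admissible discs, tends to $0$. We remove the increments one variable at a time.

Suppose convergence to $0$ is known when the first $n-1$ variables are fixed points and the others are increments. Fix the first $n-1$ points and the last $k-n$ increments. The complement in $D$ of these points and of the corresponding discs $\overline{5U_j}$ is connected. Within it, join $z_n$ to a point $z'$ near $\partial D$ by finitely many short steps. By assumption, the difference between the values at $z_n$ and at $z'$ tends to $0$.

By (3.3), and because $G_D$ vanishes on the boundary, the upper limit of the absolute value at $z'$ is arbitrarily small when $d(z')$ is small. So the value at $z_n$ tends to $0$, which completes the induction. ∎

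*Proof of Theorem 1.1(a).* Let $v(z)$ be the vertex of $V$ nearest to $z$. If $|v(z)-z|>\rho$, then $d(z)\le\rho$ and $d(v(z))\le2\rho$, since otherwise there would be a nearer vertex. Such points have total area tending to $0$, and $\bar h$ is bounded on them by Lemma 2.3. We may therefore set $\bar h=0$ there.

By (3.3), the $k$-point function is then dominated by
$$C\Big(1+\log^+\frac1{\min_{i\ne j}|z_i-z_j|}\Big)^k,$$
which belongs to $L^q(D^k)$ for every $q<\infty$. By Proposition 6.1 and dominated convergence, all moments of $\int\bar hf$ converge to those of $\sqrt2\,(h^0_{\rm GFF},f)$, for every bounded $f$. The limit is Gaussian, so the laws converge too.

For $0<\eta<1$, the squared $H^{-\eta}$ norm is the quadratic form whose kernel is that of $(-\Delta)^{-\eta}$. Comparison of the Dirichlet and free heat kernels shows that this kernel lies between $0$ and $C|z-w|^{2\eta-2}$. It thus belongs to $L^q(D^2)$ for some $q>1$. Hölder's inequality now gives
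$$\sup_\delta\mathbb E\|\bar h\|_{H^{-\eta}}^{2k}<\infty\quad\text{for all }k\text{ and }\eta>0.$$
The embedding of $H^{-\eta/2}$ in $H^{-\eta}$ is compact, so this provides both tightness and uniform integrability. ∎

### 6.2 The mean

Let $m_D(v)=-\mathbb EW(\gamma_v,v)$ for the wired tree of $D$. By (1.1) and convergence of harmonic measure,
$$\mathbb Eh-m_D-u_D\to0\quad\text{locally uniformly}.\tag{6.1}$$

**Proposition 6.2.** *If $\tilde D$ is another domain satisfying our assumptions, then $m_D-m_{\tilde D}\to0$ locally uniformly in $D\cap\tilde D$.*

*Proof.* Tildes denote objects attached to $\tilde D$.

*Increments.* Let $U$ be admissible for both domains, and choose cuts that agree in $5U$. The term $\theta_{\ell'}(b)-\theta_\ell(a)$ coming from (2.2) is the same in both domains. Indeed, the two determinations differ in $U$ by a multiple of $2\pi$, which stays constant as the start of the cut slides from $z_a$ to $z_b$. So, by Proposition 4.2, the expectations of $h(b,z_b)-h(a,z_a)$ in $D$ and in $\tilde D$ differ by $-2\pi\operatorname{tr}(S-\tilde S)$.

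The jumps of $S\phi$ and $\tilde S\phi$ cancel, so their difference is discrete harmonic in $4U$. For $\phi^\delta$ as in Proposition 5.2, it is bounded by the maximum principle, so it converges across the cut as well. Thus Lemma 5.3 applies with $L_w=K_w-\tilde K_w$. Since
$$\frac{g'(z)}{g(z)-g(w)}=\frac1{z-w}+\frac{g''(w)}{2g'(w)}+O(|z-w|),$$
we obtain $2\pi\operatorname{tr}(S-\tilde S)\to[\arg g'-\arg\tilde g']_a^b$. By (2.3), (2.4) and (6.1), the increment of $m_D-m_{\tilde D}$ from $a$ to $b$ tends to $0$. Chaining extends this to any two points of the same component of $D\cap\tilde D$.

*The constant.* Suppose first that $D$ and $\tilde D$ coincide in a ball $B(y,r)$, where $y\in\partial D$ lies on the boundary of this component. For $v$ in the component and close to $y$, generate both branches with the same walk. By Lemma 2.1(a), they are equal except with probability $C(|v-y|/r)^\alpha$. By Lemma 3.1, the difference of their windings is bounded in $L^2$. Hence
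$$|m_D(v)-m_{\tilde D}(v)|\le C(|v-y|/r)^\alpha.$$
Letting $\delta\to0$ and then $v\to y$ proves the claim in this component.

In general, let $z\in D\cap\tilde D$ and choose $z'\ne z$ close to it. Slit each domain from $z'$, in the direction away from $z$, up to its boundary. This gives domains $D_1$ and $\tilde D_1$ satisfying our assumptions. The case just treated applies at $z$ to the pairs $(D,D_1)$ and $(\tilde D,\tilde D_1)$, and also to $(D_1,\tilde D_1)$ with $y=z'$. ∎

*Proof of Theorem 1.1(b).* Only finitely many discs enter the definition of $m^\delta$ on $D$. So (6.1) and Proposition 6.2 show that $E^\delta=\mathbb Eh-m^\delta-u_D$ tends to $0$ locally uniformly. We claim that moreover
$$|E^\delta(v)|\le C(1+|\log d_v|).\tag{6.2}$$

If $d(v)\ge2\rho$, Lemma 3.1 shows that $\mathbb Eh(v)-u_D(v)$ is within $C$ of $m_{B(v,d(v)/2)}(v)$. The same lemma, used once per dyadic scale, compares this with $m^\delta(v)$.

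If $d(v)<2\rho$, apply (2.2) with $z$ close to $v$ and $\ell$ a shortest segment from $z$ to $\partial D$. Bounded density and the bounded winding of edges give $|c_\ell(\gamma_v)|\le C$. Hence $|h(v)-u_D(v)|\le C$ by (3.1) and (2.3). The same two assumptions give $|m_{B(v,\rho)}(v)|\le C$, so $|m^\delta(v)|\le C|\log\rho|$ by Lemma 3.1. This proves (6.2).

Hardy's inequality for simply connected planar domains [An] states that $\|f/d\|_{L^2}\le4\|\nabla f\|_{L^2}$ for all $f\in H_0^1(D)$. By duality,
$$\|E^\delta\|_{H^{-1}}\le C\,\|d\cdot E^\delta\|_{L^2}.$$
Since $d(z)\le2d_{v(z)}$, the function $d\cdot E^\delta$ is uniformly bounded by (6.2). It tends to $0$ pointwise, so the right side tends to $0$. ∎
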